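# Tropical Grassmannians and Their Parametrizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann, Joswig and Speyer embed the secondary fan of $\Delta_{k-1}\times\Delta_{n-k-1}$ into the tropical Grassmannian $\mathrm{Gr}(k,n)$. We show that their map extends to a tropicalized rational parametrization of the *entire* tropical Grassmannian if and only if $(k-2)(n-k-2)\le 4$. This holds in every characteristic, and it includes $\mathrm{Gr}(3,9)$ and $\mathrm{Gr}(4,8)$. No machine computation is used.

## 1. Introduction

Fix an algebraically closed field $K$. We write $G(k,n)$ for the Grassmannian over $K$, with Plücker coordinates $p_\sigma$, and $\mathrm{Gr}(k,n)$ for its tropicalization, taken modulo $(1,\dots,1)$.

A weight vector $w\in\mathbb R^m$ defines the *monomial valuation* $v_w$ on $K(y_1,\dots,y_m)$, which sends a polynomial to the least weight of its terms. Let $A$ be a $k\times(n-k)$-matrix over this field, all of whose minors are non-zero. We call the piecewise-linear map
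$$\tau^A:\mathbb R^m\to \mathrm{Gr}(k,n),\qquad w\mapsto\big(v_w(\det (I|A)_\sigma)\big)_{\sigma\in\binom{[n]}k}$$
a *tropical parametrization*.

For a matrix of unknowns this is the map $\tau$ of Herrmann, Joswig and Speyer [10], which sends a real matrix to its tropical minors; see also Rincón [15]. They prove that $\tau$ embeds the secondary fan of $\Delta_{k-1}\times\Delta_{n-k-1}$ into the Dressian, with image inside $\mathrm{Gr}(k,n)$. This inner approximation is not exact. Even after permuting coordinates it misses the snowflake trees in $\mathrm{Gr}(2,6)$.

Other parametrizations reach further. Examples are the tropical Stiefel map of Fink and Rincón [8], whose image was characterized by Fink and Olarte [7], and the parametrization of the positive part by Speyer and Williams [16]. Neither is surjective in general. Draisma and Frenk [6] call a variety *tropically unirational* if it has a surjective tropical parametrization. They prove this for $G(2,n)$ and ask whether it holds for all unirational varieties.

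We determine exactly when the inner approximation can be made exact. Our main result is Theorem 18:

**Theorem.** *For $n>k>1$ the following are equivalent.*

1. *There is a tropical parametrization $\mathbb R^{k\times(n-k)}\times\mathbb R^m\to\mathrm{Gr}(k,n)$ which restricts to the embedding $\tau$ on $\mathbb R^{k\times(n-k)}\times 0$, and whose image is all of $\mathrm{Gr}(k,n)$.*
2. *The images of finitely many tropical parametrizations cover $\mathrm{Gr}(k,n)$.*
3. *$(k-2)(n-k-2)\le4$.*

We call $(k,n)$ *tame* if (3) holds. Up to duality, this means that $k\le2$, or $k=3$ and $n\le 9$, or $(k,n)=(4,8)$. For comparison, the computation of $\mathrm{Gr}(3,8)$ was posed as a challenge in [10] and carried out in characteristic zero in [3]. In rank three over $\mathbb C$, Kuhrs and Lisitsyn [12] found the same threshold for the vanishing of a Hodge-theoretic genus.

Sections 2 and 3 provide reduction steps which are valid for all $k$ and $n$. In the tame case they lead to surfaces on which all relevant curves are rational; this is shown in Sections 4 and 5. In all other cases an elliptic curve is an obstruction.

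## 2. Tropical Parametrizations

All valuations are real-valued and trivial on $K$. The set $\mathrm{Gr}(k,n)$ consists of the valuations of those Plücker vectors over valued extensions of $K$ which have no zero coordinate [13, §3.2]. Each of its points comes from a valuation of the function field of $G(k,n)$ [4]. Notice that $v_w(f)$ is continuous in $w$ for fixed $f\neq 0$.

Let $F$ be a function field over $K$, and let $\mathcal G\subset F^*$ be finite. We say that $(F,\mathcal G)$ is *covered* if there are finitely many $K$-embeddings $\varphi:F\to K(y_1,\dots,y_m)$ with the following property: for each valuation $\nu$ of $F$, some $\varphi$ and some $w$ satisfy $\nu(g)=v_w(\varphi(g))$ for all $g\in\mathcal G$. This property passes from $\mathcal G$ to any finite set of constant multiples of Laurent monomials in $\mathcal G$. An irreducible variety $V\subseteq G(k,n)$ is *covered* if $K(V)$, with the ratios of the non-vanishing Plücker coordinates, is covered.

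The first lemma is a variant of the combination argument in [6, §3].

**Lemma 1.** *If $G(k,n)$ is covered, then statement (1) of the theorem holds.*

*Proof.* The embeddings yield matrices $A_1,\dots,A_r$, in disjoint sets of variables, such that the images of the maps $\tau^{A_i}$ cover $\mathrm{Gr}(k,n)$. With a matrix $Y=(y_{ab})$ of new variables and new variables $z_i$, let
$$A=Y+h\sum_i z_iA_i,\qquad h=\Big(\sum_{a,b} y_{ab}^{-1}\Big)^{-1}.$$
Give $Y$ the weights $(V_{ab})$ and all other variables weight zero. Then $h$ has value $\max V_{ab}$. So the value of each minor of $A$ is at least the corresponding tropical minor of $(V_{ab})$. Equality holds, since the term free of the $z_i$ is the minor of $Y$. Thus $\tau^A$ extends $\tau$.

Now give the variables of $A_i$ any weights $w$. Give all $y_{ab}$ weight $L$, give $z_i$ weight $-L$, and give the other variables weight zero. Then $hz_i$ has value zero, and the values of the entries of $A-hz_iA_i$ tend to infinity with $L$. For large $L$ we obtain the point $\tau^{A_i}(w)$. ∎

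The next lemma is a relative version of the parametrization of tropicalized linear spaces; see [17] and [6, §2].

**Lemma 2.** *Let $F=F'(x_1,\dots,x_r)$ be purely transcendental over $F'$, and let $\mathcal G_0\subset F'^*$ be finite. Let $\mathcal L$ be a finite set of non-zero affine-linear functions of $x$ over $F'$ which contains $1$ and spans all such functions. Let $\mathcal D$ be the set of non-zero maximal minors of its coefficient matrix. If $(F',\mathcal G_0\cup\mathcal D)$ is covered, then so is $(F,\mathcal G_0\cup\mathcal L)$.*

*Proof.* Given $\nu$, choose a basis $g_0=1,g_1,\dots,g_r$ in $\mathcal L$ which minimizes $\nu(\det(g_0,\dots,g_r))-\sum\nu(g_i)$. Let $g=\sum c_ig_i\in\mathcal L$. By Cramer's rule, each non-zero $c_i$ is a quotient of elements of $\mathcal D$, up to sign. Minimality gives $\nu(c_ig_i)\ge\nu(g)$ for $i\ge1$, and hence also for $i=0$. Therefore $\nu(g)=\min_i\nu(c_ig_i)$.

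Take an embedding of $F'$ and weights which reproduce $\nu$ on $\mathcal G_0\cup\mathcal D$. Extend it by sending $g_1,\dots,g_r$ to new variables with weights $\nu(g_i)$. This reproduces $\nu$ on $\mathcal L$, and there are only finitely many bases. ∎

We refer to this step as *eliminating* $x$. Since $K$ is algebraically closed, it shows that $(K(x),\mathcal G)$ is always covered. For surfaces we truncate power series, an idea also used for the local result in [6, §5].

**Lemma 3.** *Let $S$ be a smooth projective rational surface. If all curves of zeros and poles of the functions in $\mathcal G$ are rational, then $(K(S),\mathcal G)$ is covered.*

*Proof.* We may assume that some function is non-constant. After blowing up points, the zeros and poles lie in a simple normal crossing divisor with rational components, each of which meets another one. At a crossing $p$ with local coordinates $t_1,t_2$, each $g\in\mathcal G$ is a unit times $t_1^{a_1}t_2^{a_2}$.

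Every valuation has a center on $S$. So its values on $\mathcal G$ have the form $a_1w_1+a_2w_2$ for some crossing $p$ and some $w_1,w_2\ge0$. By homogeneity and compactness, it suffices to find, for each $w$ on the segment $w_1+w_2=1$, one embedding which works in a neighborhood of $w$ in that segment. Write $K(S)=K(\xi_1,\xi_2)$.

Suppose that $w_1,w_2>0$. Write $\xi_j=f_j/f_0$ with $f_0,f_1,f_2\in K[[t_1,t_2]]$. Truncate each $f_j$ at order $N$ and add $y_jt_1^N$, where $y_j$ is a new variable of weight zero. This defines an embedding $\varphi$. For large $N$ the $w$-initial forms of the functions in $\mathcal G$ do not change. So $\varphi(g)=c\,t_1^{a_1}t_2^{a_2}(1+\epsilon)$ with $c\in K^*$ and $v_w(\epsilon)>0$. This inequality persists near $w$.

Suppose that $w=(1,0)$. The curve $t_1=0$ has function field $K(s)$, where $s$ has a simple zero at $p$. Completing along the curve gives $K(S)\subset K(s)((t_1))$. Truncate the Laurent series $\xi_j$ and add $y_jt_1^N$. For large $N$ we get
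$$\varphi(g)=g_0(s)\,t_1^{a_1}(1+\epsilon),$$
where $g_0$ has order $a_2$ at $s=0$ and $\epsilon$ has positive order in $t_1$. If $(t_1,s)$ gets non-negative weights $w'$ close to $(1,0)$, this has value $a_1w_1'+a_2w_2'$. The case $w=(0,1)$ is symmetric. ∎

## 3. Bridges

We read a point of $G(k,n)$ as a configuration of vectors $v_1,\dots,v_n\in K^k$. The torus $T=(K^*)^n/K^*$ acts by scaling them. For a matroid $M$, let $R(M)$ be the locally closed subscheme on which precisely the non-bases of $M$ have vanishing Plücker coordinates. If $M$ is connected, then $R(M)\cong X(M)\times T$, where $X(M)$ is the space of projective realizations.

For an irreducible $T$-invariant variety $V$, let $M(V)$ be the matroid of its generic point. If it is connected, we put $X(V)=(V\cap R(M(V)))/T$. In this case $V$ is covered as soon as $K(X(V))$, with the non-zero maximal minors of some matrix representing the generic configuration, is covered. Indeed, the scaling factors of the columns can be sent to new variables.

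A *transversal stratum* is a closed irreducible variety $V\subseteq G(k,n)$ which agrees, near its generic point, with the scheme defined by the Plücker coordinates vanishing on $V$. Equivalently, $V$ has a *defining set*: a set $C$ of $\operatorname{codim}V$ non-bases whose differentials $dp_\sigma$ are generically independent on $V$.

A *bridge* of $V$ is a pair $(e,g)$ of distinct elements such that the additive group $u_s:v_e\mapsto v_e+sv_g$ preserves $V$ and acts non-trivially on it. Duality reverses bridges and exchanges deletion with contraction. Bridges are a standard tool for positroid cells [1], and they are used tropically in [2]. Here we need them without positivity.

**Proposition 4.** *Let $V$ be a transversal stratum with a bridge. Then there are finitely many transversal strata $V_\rho\subset V$ such that $V$ is birational to each $V_\rho\times\mathbb A^1$, and such that $V$ is covered if all the $V_\rho$ are.*

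*Proof.* Let $\rho$ be a $(k-1)$-set avoiding $e$ and $g$. With ordered indices, $u_s$ sends $p_{\rho e}$ to $p_{\rho e}+sp_{\rho g}$. It fixes all other coordinates. For each $\rho$ with $p_{\rho g}\ne0$ on $V$, put $z_\rho=p_{\rho e}/p_{\rho g}$. Let $V_\rho$ be the closure of $\{z_\rho=0\}$ in $V\cap\{p_{\rho g}\neq0\}$. Since $u_s$ adds $s$ to $z_\rho$, we have $K(V)=F'(z_\rho)$, where the field $F'$ of invariants is identified with $K(V_\rho)$.

The scheme defined by the non-bases of $M(V)$ is $u_s$-invariant. So is the open set on which it is smooth and equal to $V$. This open set therefore meets $\{z_\rho=0\}$, and there the single equation $p_{\rho e}$ cuts out $V_\rho$ as a scheme. Hence $V_\rho$ is transversal.

Given $\nu$, choose $\rho$ with $\nu(z_\rho)$ maximal. For any other index $\rho'$ we have $z_{\rho'}=z_\rho+c$ with $c\in F'$, and maximality forces $\nu(z_{\rho'})=\min(\nu(z_\rho),\nu(c))$. Thus each ratio $p_\sigma/p_{\rho g}$ has the form $q+z_\rho q'$, where $q,q'$ are zero or Plücker ratios of $V_\rho$, and its value is $\min(\nu(q),\nu(z_\rho q'))$. Extend a suitable embedding of $K(V_\rho)$ by sending $z_\rho$ to a new variable of weight $\nu(z_\rho)$. ∎

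**Remark 5.** For all $k$ and $n$, every point of $\mathrm{Gr}(k,n)$ thus arises from the tropicalization of a stratum without bridges by repeating the substitution $\pi(\rho e)\leftarrow\min(\pi(\rho e),\,w+\pi(\rho g))$. The map $\tau$ is the composition of $k(n-k)$ such substitutions, starting from the point $(I|0)$.

## 4. Rational Curves in Small Realization Spaces

A *line* of a simple matroid is a flat of rank two with at least three elements. We call a surface *good* if it is open in a smooth projective rational surface and all curves in the complement are rational. The moduli space $M_{0,5}$ is good. The reduction in the next proof is standard; see [14] and [5].

**Lemma 6.** *Let $M$ have rank $k$ on $n$ elements, and let $r=\min(k,n-k)$.*

(a) *If $r\le2$, or if $r=3$ and $n\le8$, then all components of $R(M)$ are unirational.*

(b) *If $r\le2$ or $n\le7$, and $M$ is connected with $\dim X(M)=2$, then $R(M)$ is smooth and irreducible, and $X(M)$ is good.*

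*Proof.* By duality let $k\le3$. Suppose that $k\le2$, or that $f$ is a loop, a coloop or a parallel element, or that $M$ is simple and $f$ lies on at most two lines. Then $R(M)$ is open in a vector bundle over $R(M\setminus f)$.

If there is no such $f$, every element lies on at least three lines. For $n\le7$ this forces the Fano matroid. For $n=8$ no line has five points. No line has four points either, since the eight further lines through them would need eight pairs among the other four points. So $M$ is the unique $8_3$ configuration, that of Möbius and Kantor. In both cases $X(M)$ is finite. By induction this proves (a), and also smoothness and irreducibility in (b).

If $k=2$ in (b), then $X(M)=M_{0,5}$. Let $k=3$, with $f$ as above. If $M\setminus f$ is disconnected, it consists of collinear points and one further parallel class $q$. A realization is then determined by these points and the point where $qf$ meets their line. So again $X(M)=M_{0,5}$.

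Otherwise $X(M)$ is the complement of the zeros of some linear forms in a projective bundle over $X(M\setminus f)$. If the base is a point or a rational curve, then $X(M)$ is good. If the base is a surface, it is good by induction, and $X(M)$ is open in it. Each removed curve is birational to a component of some $X(M')$, where $M'$ has further non-bases containing $f$. It is rational by (a). ∎

For a partition $\mu$ of six points of $\mathbb P^1$ into three pairs, let $J_\mu$ be the determinant of the three binary quadrics with these pairs as roots. For the pairs $\{0,\infty\},\{a,b\},\{c,d\}$ we get $J_\mu=\pm(ab-cd)$. So on $M_{0,6}$ it vanishes if and only if a projectivity swaps each pair.

**Lemma 7.** *All components of $\{J_\mu=J_{\mu'}=0\}\subset M_{0,6}$ are rational.*

*Proof.* If $\mu$ and $\mu'$ share a pair, move it to $\{0,\infty\}$. The equations become binomials, so the components are open in translates of tori. Otherwise we may assume $\mu=12|34|56$ and $\mu'=23|45|61$. The product of the two involutions acts as $(135)(264)$. Fixing $x_1,x_3,x_5$ determines this projectivity, and then $x_2$ determines $x_4$ and $x_6$. So the locus lies in a rational curve. ∎

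Recall that $dp_\sigma\neq0$ at a configuration in which $\sigma$ has rank $k-1$. A matroid is *sparse paving* if any two of its non-bases share at most $k-2$ elements.

**Lemma 8.** *Let $M$ be $3$-connected, of rank $3$, or of rank $4$ on eight elements. Let $C$ be a set of non-bases containing all those of rank $k-1$. Suppose that their differentials have rank at least $|C|-1$ at some point of $R(M)$. Then $M$ is sparse paving, and $C$ is the set of all its non-bases.*

*Proof.* Suppose that $k+1$ elements span a hyperplane. As $M$ is simple, at least four of their $k$-subsets have rank $k-1$. These coordinates vanish on the locus where the $k+1$ vectors fail to span, which is smooth of codimension two at our point. So four of the differentials have rank at most two, a contradiction.

Hence each hyperplane has at most $k$ elements. For $(4,8)$ the dual argument excludes circuits of size three. The claim follows. ∎

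**Proposition 9.** *Let $(k,n)$ be $(3,9)$ or $(4,8)$. Let $M$ be sparse paving with $n$ non-bases, called blocks, and with each element in $k$ blocks. Then each one-dimensional component of $X(M)$ is rational.*

*Proof.* Let $k=3$. There are three $9_3$ configurations [9, §2.2]. Two of them contain three points no two of which share a block. Take these as the coordinate vertices. Then all nine equations are binomials in non-zero coordinates, and we are done.

The third configuration has the blocks $\{i,i+1,i+3\}$ modulo $9$. With $v_4,v_5,v_0,v_6$ as the standard frame, we find
$$v_7=(1,1,0),\quad v_3=(s,1,1),\quad v_8=(1,t,1),\quad v_2=(s,st,1),\quad v_1=(s^2t,st,1).$$
The last block $\{7,8,1\}$ gives the rational curve $t(s^2-s+1)=1$.

Let $k=4$. For a block $\sigma$ with indicator vector $e_\sigma$, put $h_\sigma=e_\sigma-\frac12(1,\dots,1)\in\mathbb R^8$. Then $\sum h_\sigma=0$ and $\langle h_\sigma,h_{\sigma'}\rangle=|\sigma\cap\sigma'|-2$. Joining distinct blocks by $2-|\sigma\cap\sigma'|$ edges therefore gives a $2$-regular multigraph, whose Laplacian is the Gram matrix. The vectors of each cycle sum to zero, so all cycles are even. We distinguish three cases. We will use that opposite edges in a regular multigraph on four vertices have the same multiplicity.

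*There is a $2$-cycle.* Then two complementary blocks $P,P'$ span planes which meet in a line $\ell$, and $\ell$ contains none of the points. Each other block consists of a pair in $P$ and a pair in $P'$. It says that their two lines meet $\ell$ in the same point. The pairs in $P$ form a cubic multigraph.

Suppose that this multigraph is not $K_4$, so at most four distinct pairs occur. Fix $P'$ and the plane of $P$, and view $\ell$ as its line at infinity. The four points of $P$ are subject to at most four linear equations in $K^8$. Modulo translations and dilations, the solutions form a projective space of positive dimension. So each one-dimensional component of $X(M)$ is rational. The same argument applies to $P'$.

Otherwise we get six points on $\ell$. They are distinct, as $M$ has no further non-bases. By Desargues' involution theorem, a quadrangle with these six directions exists if and only if $J_\mu=0$, where $\mu$ pairs up opposite sides. It is then given rationally, and it is unique up to translation and dilation. So $X(M)$ is open in a locus as in Lemma 7.

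*There are two $4$-cycles.* Let $\sigma_1,\dots,\sigma_4$ be the first one. Each element lies in two of these blocks, so the elements are the edges of a multigraph on four vertices. Each block of the second cycle is a $2$-regular subgraph. It therefore meets the $4$-set $B=(\sigma_1\cap\sigma_3)\cup(\sigma_2\cap\sigma_4)$ in an even number of elements, and so do the $\sigma_i$. Every block meets some block in exactly one element, and hence $B$ is a basis.

It follows that the planes of $\sigma_1,\dots,\sigma_4$ are independent, and we take them as coordinate planes. The matrix of each remaining block has exactly two non-zero entries in each row and column. Its determinant is a product of binomials, and we are done.

*There is one $8$-cycle.* Let $H$ have the rows $h_\sigma$. The integer matrix $H^{\top}H$ has diagonal entries $2$ and row sums $0$. The squares of its entries sum to $48$, as for $HH^\top$. So it is the Laplacian of a $2$-regular graph. Its rank is $7$, so this graph is an $8$-cycle too.

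Let $b\in\{\pm1\}^8$ be its eigenvector for the eigenvalue $4$. Then $Hb$ is an eigenvector of $HH^\top$ of squared norm $32$, and its entries are alternately $\pm2$. So four blocks meet $Q=\{i: b_i=1\}$ in three elements, and four meet it in one.

In the chart $(I|A)$ of the basis $Q$, after relabeling, the blocks say that $a_{ii}=0$ and that the minor omitting row $i$ and column $\pi(i)$ vanishes. The permutation $\pi$ is a $4$-cycle because our graph is connected, so let $\pi(i)=i+1$ modulo $4$. With $x_i=a_{i,i+1}$, $y_i=a_{i,i+2}$ and $z_i=a_{i,i+3}$ the equations are
$$y_iy_{i+1}z_{i+2}=x_{i+1}(z_iz_{i+2}-x_ix_{i+2}).$$
Scale so that all $x_i$ and $y_1,z_1,z_2$ equal $1$. Then $r=z_3$ and $s=z_4$ determine the $y_i$ rationally. They satisfy $(r-1)^2/r=(s-1)^2/s$, that is, $r=s$ or $rs=1$. ∎

**Proposition 10.** *Let $(k,n)$ be tame. Let $Y\subset G(k,n)$ be a component of the zero set of $c=\operatorname{codim}Y$ Plücker coordinates, whose differentials generically have rank at least $c-1$ on $Y$. If $M=M(Y)$ is connected and $X(Y)$ is a curve, then this curve is rational.*

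*Proof.* The curve is a component of $X(M)$. By Lemma 6(a) and duality we may assume that $(k,n)$ is $(3,9)$ or $(4,8)$. Then $c=n$. If $M$ is a $2$-sum of smaller matroids, then $X(M)$ is the product of their spaces, and Lemma 6(a) applies. So let $M$ be $3$-connected. Call a set $C$ of $n$ non-bases *admissible* if it satisfies the hypothesis.

Suppose that an element $e$ lies in fewer than $k$ members of an admissible set $C$. These members are linear conditions on $v_e$. Over the generic point of the image $Y'\subset G(k,n-1)$ of $Y$, the fiber of $Y$ is their kernel. If the kernel has dimension at least two, then $X(Y)$ is open in a line, as $M\setminus e$ is connected. Otherwise there are $k-1$ independent conditions. The zero set of $C$ is then locally a line bundle over the zero set of the other members. So $Y'$ is a component of the latter, and Lemma 6(a) applies.

We may thus assume that every admissible set contains each element exactly $k$ times. In particular, no two admissible sets differ in exactly one member. Fix $C$, and choose $C_0\subset C$ of size $n-1$ with independent differentials. Near the generic point of $Y$, the set $C_0$ defines a smooth variety $Z$ in which $Y$ is a divisor.

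Let $\sigma\notin C$ be a non-basis of rank $k-1$. If $p_\sigma$ does not vanish on $Z$, then $C_0\cup\{\sigma\}$ is admissible. If it does, then $dp_\sigma$ is a non-zero combination of the differentials from $C_0$, and $\sigma$ can replace a member of $C_0$ without changing $Z$. Both cases are impossible. Now Lemma 8 and Proposition 9 finish the proof. ∎

For a $(k-1)$-set $\rho$, let $\ell_\rho=\det(v_\rho,\cdot\,)$ be the associated linear form on $K^k$.

**Corollary 11.** *Let $(k,n)$ be tame. Let $W\subset G(k,n-1)$ be smooth, irreducible, locally closed, $T$-invariant, and locally cut out as a scheme by Plücker coordinates. Assume that all its matroids are connected and that $S=W/T$ is a surface. If the determinant of $k$ forms $\ell_\rho$ is not identically zero on $W$, then each irreducible curve $E\subset S$ on which it vanishes is rational.*

*Proof.* The forms $\ell_\rho$ span the dual space at every point. Consider their matroid at the generic point of $S$. Join the given basis, by single exchanges, to a basis which stays independent at the generic point of $E$. On the way we find a basis whose rank there is exactly $k-1$.

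Over $E$, add a non-zero vector $v_n$ from the kernel of this basis. The closure $Y$ of these configurations has a connected matroid, and $X(Y)$ is birational to $E$. Near its generic point, $Y$ is the zero set of $\operatorname{codim}W$ equations of $W$ and the $k$ coordinates $p_{\rho n}$. Their number is $\operatorname{codim}Y$, and their differentials have rank at least $\operatorname{codim}W+k-1$. Proposition 10 applies. ∎

## 5. Strata Without Bridges

**Theorem 12.** *If $(k,n)$ is tame, then $G(k,n)$ is covered.*

The proof takes up this section. By Proposition 4 and induction on the dimension, it suffices to treat a unirational transversal stratum $V$ without bridges. We remove loops and coloops; if nothing is left, $V$ is a point. By duality we assume $k\le n-k$, and so $k\le4$. Put $M=M(V)$. Now no group $u_s$ preserves $V$, since some basis contains $g$ but not $e$.

**Lemma 13.** *We have $k\ge3$, and $M$ is $3$-connected. If $k=3$, each element lies on at least two lines. For each defining set $C$, the sets $C_e=\{\sigma\in C:e\in\sigma\}$ are pairwise incomparable.*

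*Proof.* A parallel pair is a bridge, so $M$ is simple. If $k\le2$, or if $M$ is not $3$-connected, there is a set $B$ of rank two whose span meets the span of its complement in dimension at most one. Choose $e\in B$ outside this intersection and $g\in B\setminus\{e\}$. Then $u_s$ preserves the matroid for generic $s$, so it preserves $V$, a contradiction.

The same happens if $k=3$ and $e$ lies on at most one line, where we choose $g$ on that line if there is one. Finally, if $C_e\subseteq C_g$, then $u_s$ fixes all equations in $C$ and hence preserves $V$. ∎

**Lemma 14.** *The stratum $V$ is covered if $k=3$ and some $M/e$ has at most five parallel classes. It is also covered if $k=4$ and some defining set has four members which all contain, or all avoid, an element $e$.*

*Proof.* After dualizing if necessary, we may delete $e$. Let $V'$ be the image of $V$. The matroid $M\setminus e$ is connected, and it has corank two or seven elements. By hypothesis, $X(M\setminus e)$ has dimension at most two at the generic point of $X(V')$.

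Over $F'=K(X(V'))$ the vector $v_e$ ranges over a linear subspace cut out by some of the forms $\ell_\rho$. Choose other forms $\ell_\rho$ as coordinates on this subspace, and scale $v_e$ so that one of them equals $1$. Now eliminate $v_e$. The minors in Lemma 2 are quotients of $k\times k$-determinants of forms $\ell_\rho$.

If $\dim X(V')\le1$, then $F'$ is rational by Lüroth's theorem, and we are done. Otherwise $X(V')=X(M\setminus e)$ is good by Lemma 6(b). Corollary 11 with $W=R(M\setminus e)$ and Lemma 3 then give the claim. ∎

Three cases remain.

*Six lines.* Let $k=3$. If Lemma 14 does not apply, then $n=9$ and each element lies on exactly two lines, both with three points. So there are six lines, and $\dim X(V)\ge4$. The lines and the points determine each other rationally. Hence the lines are generic. Represent them by vectors $u_1,\dots,u_6$, and the points by cross products $u_a\times u_b$.

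If two of three such points share a line, their determinant is a product of two determinants of the $u_a$. Otherwise it equals
$$\pm\det\big(u_6,\,u_a,\,(u_b\times u_c)\times(u_d\times u_e)\big).$$
Eliminate $u_6$, using these forms and all the forms $\det(u_6,u_a,u_b)$. The base is the good surface $X(U_{3,5})$.

Any three of our forms are forms $\ell_\rho$ for a configuration consisting of $u_1,\dots,u_5$ and at most three points $(u_b\times u_c)\times(u_d\times u_e)$. Each added point is cut out by two independent Plücker equations. So Corollary 11 and Lemma 3 show that $V$ is covered.

Now let $(k,n)=(4,8)$, and suppose that Lemma 14 does not apply. For every defining set $C$, each element lies in at most three members and outside at most three members. So $|C|\le6$. The eight sets $C_e$ form an antichain, and Sperner's theorem gives $|C|\ge5$.

*Six planes.* Let $|C|=6$. Every defining set contains each element three times, so no two differ in exactly one member. Any further non-basis of rank three could be exchanged into $C$. Hence there is none, and Lemma 8 applies.

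The three planes through an element $e$ are independent. Indeed, two of its blocks share another element $g$. If the planes had a common line, it would be $eg$, and we would get $C_e\subseteq C_g$. So the planes and the points determine each other rationally. Since $\dim X(V)=3$, the six planes are generic.

Six generic planes in $\mathbb P^3$ are given by evaluating binary cubics at six points $x_1,\dots,x_6\in\mathbb P^1$. Our eight points become cubics whose roots are triples of the $x_a$. Consider the determinant of four such cubics. It is zero or a product of differences $x_a-x_b$ if three of the triples share an index, or if the triples have the form $abc,abd,efc,efd$. Otherwise we may take the triples to be $123,145,246,356$, and the determinant is
$$\pm(x_1-x_6)(x_2-x_5)(x_3-x_4)\,J_{16|25|34}.$$
This is checked by putting $x_1=0$ and $x_6=\infty$.

So it suffices to cover the differences and the functions $J_\mu$. Normalize $(x_1,x_2,x_3)=(\infty,0,1)$ and eliminate $x_6$. Up to sign, the resulting minors are differences, specializations $J_\mu|_{x_6=x_a}$, and resultants of two functions $J_\mu$. The specializations are non-zero and have degree at most one in $x_4$ or in $x_5$, so their zero curves are rational. Any other zero curve of a resultant in $M_{0,5}$ is dominated by a component from Lemma 7. Lemma 3 applies.

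*Five planes.* Let $|C|=5$. Four of the sets $C_e$ are triples and four are pairs. By incomparability the triples cover at most six pairs, so they are the triples of a $4$-set. Thus the ground set splits into $Q=\{q_1,\dots,q_4\}$ and $P=\{p_1,\dots,p_4\}$, and $C$ consists of $P$ and the four sets $Q-q_i+p_i$. Any four members of such a family determine the fifth. As before, Lemma 8 shows that there are no other non-bases.

In the chart of $Q$, the matrix $A$ has zero diagonal and determinant zero, and its other minors are non-zero. After scaling,
$$A=\begin{pmatrix}0&1&1&1\\ 1&0&-1-b&c\\ t&a&0&-1-c\\ -1-t&-1-a&b&0\end{pmatrix},\qquad K(X(V))=K(t,a,b,c).$$
The factors of the minors which involve $t$ are
$$t,\quad t+1,\quad t-a,\quad (1+b)t+1,\quad ct+1+c,$$
$$(1+b+c)t+1+c,\quad ct+1+a+c,\quad (1+b)t-a.$$
Eliminate $t$. The resulting minors, and the factors free of $t$, have degree at most one in each of $a,b,c$. Up to sign, only four of them involve all three variables:
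$$D=1+a+b+c+ab+bc+ca,\qquad R_1=(1+a)(1+c)+ab,$$
$$R_2=(1+a)(1+b)+bc,\qquad R_3=(1+b)(1+c)+ca.$$

Now eliminate $a$. Every resulting function has degree at most one in $b$ or in $c$, except possibly for the following six resultants, listed up to sign.

| pair | resultant | pair | resultant |
|---|---|---|---|
| $D,R_1$ | $b(1+c)(1+b+c)$ | $R_1,R_2$ | $b\,\big((1+b)(1+c)+c^2\big)$ |
| $D,R_2$ | $bc^2$ | $R_1,R_3$ | $(1+c)\big((1+b)^2+bc\big)$ |
| $D,R_3$ | $(1+b)^2(1+c)$ | $R_2,R_3$ | $(1+b)^2+bc(1+b)-bc^2$ |

The last one becomes $(1+b)^2(1+bu-bu^2)$ after substituting $c=(1+b)u$. So every factor is linear in some variable, and all zero curves are rational. Lemma 3 applies to $\mathbb P^1\times\mathbb P^1$. This completes the proof of Theorem 12. ∎

## 6. Obstructions from Elliptic Curves

**Proposition 15.** *Let $M$ be a connected matroid of rank $k$ on $n$ elements such that $X(M)$ is an irreducible curve of positive geometric genus. Then the images of finitely many tropical parametrizations cannot cover $\mathrm{Gr}(k,n)$.*

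*Proof.* Some $T$-invariant Laurent monomial $\chi$ in the coordinates of the bases is non-constant on $X(M)$. Expanding at one of its zeros on the completed curve gives a matrix $B$ over $K((t))$ which realizes $M$ and has $\operatorname{val}\chi(B)\ne0$.

Let $B'$ be a matrix over $K$ with non-zero maximal minors. Let $\alpha_\sigma$ be the order in $u$ of the polynomial $p_\sigma(B+uB')$, and let $\beta_\sigma$ be the valuation of its lowest coefficient. Substituting $u=t^N$ shows that $\alpha+\beta/N\in\mathrm{Gr}(k,n)$ for all large $N$. We have $\alpha_\sigma\geq0$, with equality precisely for the bases of $M$.

Suppose that a finite cover exists. Each parametrization is linear on finitely many polyhedral cones, whose images are closed. So for some $\tau^A$, one such cone contains points $w_0$ and $w_1$ which map to $\alpha$ and to some $\alpha+\beta/N$, respectively. On the segment from $w_0$ to $w_1$, the value $v_w(\chi(I|A))$ is non-zero except at $w_0$.

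On the other hand, reducing the Plücker vector of $(I|A)$ with respect to $v_{w_0}$ gives a point of $R(M)$ over the residue field. This field is purely transcendental over $K$. By Lüroth's theorem, the image of the point in $X(M)$ is constant. Hence $\chi(I|A)=c(1+\epsilon)$ with $c\in K^*$ and $v_{w_0}(\epsilon)>0$. By continuity, $v_w(\chi(I|A))=0$ for all $w$ near $w_0$. This is a contradiction. ∎

Elliptic curves are known to arise from ten points in the plane [11]. We need examples in every characteristic, and also in rank four. Each construction below closes up precisely when $(x:y:z)$ lies on a plane cubic. We let $M$ be the matroid at the generic point of that cubic. It is connected, and each of its realizations arises from the construction. So $X(M)$, with its reduced structure, is open in the cubic. Let $p=\operatorname{char}K$.

**Example 16.** Let $(k,n)=(3,10)$. Start with $e_1,e_2,e_3$, $u=(1,1,1)$ and $P=(x,y,z)$. Construct
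$$d=e_2e_3\cap e_1u=(0,1,1),\qquad a=e_2e_3\cap uP=(0,x-y,x-z),$$
$$r=e_1P\cap e_2u=(z,y,z),\qquad b=e_1e_3\cap rd=(z,0,z-y).$$
A tenth point on the three lines $e_1a$, $e_2b$ and $e_3P$ exists if and only if
$$x(x-y)(z-y)=yz(x-z).$$
For $z=1$, the discriminant in $x$ is the quartic $y(y^3-4y^2+8y-4)$. It is squarefree for $p\ne2,11$. For $p=2$, the partial derivatives $y^2$, $x^2+z^2$ and $x^2$ have no common zero. So the genus is one for $p\neq11$.

For $p=11$, start with $P$ and the six vertices $(0,1,\pm1)$, $(1,0,\pm1)$, $(1,\pm1,0)$ of a complete quadrilateral. Project $P$ from $(1,0,1)$, $(1,1,0)$ and $(0,1,1)$ to the three diagonals, obtaining $(0,y,z-x)$, $(x-y,0,z)$ and $(x,y-z,0)$. These points are collinear if and only if
$$xyz+(x-y)(y-z)(z-x)=0.$$
Now the discriminant is $(y^2-y)^2+6(y^2-y)+1$, which is squarefree for $p\neq2,7$.

**Example 17.** Let $(k,n)=(4,9)$. Take $e_1,\dots,e_4$ and a point $c_i$ on each coordinate plane. Require the quadruples $e_1c_1c_3c_4$, $e_2c_1c_2c_4$ and $e_3c_2c_3c_4$ to be coplanar. After scaling, this means
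$$c_1=(0,y+z,z,1),\quad c_2=(x,0,z+x,1),\quad c_3=(x+y,y,0,1),\quad c_4=(1,1,1,0).$$
The ninth point is the intersection of the planes $e_1e_2e_3$, $e_1e_4c_1$ and $e_3e_4c_3$. It lies on $e_2c_2c_3$ if and only if
$$(x+y)(y+z)(z+x)=-y^2z.$$
For $y=1$, the discriminant in $x$ is $(z+1)(z^3-z^2-5z+1)$. It is squarefree for $p\ne2,37$. For $p=2$, the partial derivatives $y^2+z^2$, $x^2+z^2$ and $x^2$ have no common zero.

For $p=37$, we require the ninth point to lie on $e_2e_4c_2$ instead. This gives $(x+y)(y+z)(z+x)=xyz$. For $z=1$, the discriminant in $x$ is $y^4-2y^3-5y^2-2y+1$, which is squarefree for $p\neq2,7$.

**Theorem 18.** *Let $n>k>1$. If $(k-2)(n-k-2)\le4$, then $\tau$ extends to a tropical parametrization whose image is all of $\mathrm{Gr}(k,n)$. Otherwise the images of finitely many tropical parametrizations never cover $\mathrm{Gr}(k,n)$.*

*Proof.* The first claim follows from Theorem 12 and Lemma 1. If $(k,n)$ is not tame, then up to duality either $k\ge3$ and $n-k\ge7$, or $k\ge4$ and $n-k\ge5$. Duality, parallel extensions and series extensions do not change $X(M)$. So Examples 16 and 17 provide a matroid of rank $k$ on $n$ elements to which Proposition 15 applies. ∎

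## 7. Questions

A surjective parametrization cannot be injective in general, since $\mathrm{Gr}(2,4)$ is already not a manifold. One may still ask for several embeddings in place of one surjection.

**Question 19.** For which tame $(k,n)$ is $\mathrm{Gr}(k,n)$ a finite union of images of *injective* tropical parametrizations?

Our proof makes no attempt to keep the number of variables small.

**Question 20.** Are there surjective parametrizations of $\mathrm{Gr}(3,9)$ and $\mathrm{Gr}(4,8)$ which are simple enough to compute these fans?
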